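# Bounds on the crossover length of a quench between critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the planar Ising model quenched from infinite temperature to $T_c$ show critical Ising geometry below a growing length and percolation geometry above it. We prove two-sided bounds on this length. Let $z\ge2$ be any exponent such that boxes of side $L$ relax in time $O(L^z)$ for every boundary condition. On all scales $r\ll t^{1/z}$, the configuration is close to critical equilibrium in total variation. If $z<4$, then from any initial configuration information travels at most a distance $t^{3/2-2/z}$, up to logarithms. The two exponents would coincide for $z=2$, and they equal $0.46$ and $0.58$ at the measured value of $z$. We do not prove that $z<4$. With no assumption on $z$, we show that the excess free energy exceeds $1/(t\log^5t)$ at arbitrarily large times.

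## 1 Introduction

On the triangular lattice, the infinite temperature Ising model is critical site percolation. A quench to $T_c$ therefore connects two critical points. Blanchard, Cugliandolo and Picco [1] simulated this quench. They found that spin clusters have the equilibrium Ising geometry below a length of order $t^{1/z}$, and percolation geometry above it, and they asked for an analytic derivation. Later numerical studies found related crossovers under other protocols [2].

Rigorous information on this length is much weaker. Lubetzky and Sly [3] proved that critical relaxation times are polynomial. Combined with the monotone coupling, a relaxation time $L^z$ gives equilibrium in total variation on scales $r$ with $r^2L^{-1/8}\ll1$, that is, only up to about $t^{1/(16z)}$. On the other side, the standard finite speed of propagation gives independence beyond a distance of order $t$. Decoupling at fixed time suffices to prove a sharp percolation transition [4], but it does not locate the crossover. The bound $z\ge2$ [5], based on [6], concerns equilibrium. It does not transfer directly to a quench, whose initial law has an exponentially large density with respect to the Gibbs measure.

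The aim of this work is to narrow this gap from both sides. We raise the lower length to $t^{1/z}$, as predicted in [1]. We lower the upper length from $t$ to $t^{3/2-2/z}$ whenever $z<4$. To our knowledge, no sublinear bound of this kind was available for the quench, even given the value of $z$.

The mechanism is the following. In equilibrium, a signal crosses a distance $R$ in time $T$ with probability at most about $e^{-cR^2/T}$. A faster signal must therefore be paid for with excess free energy. We show that, after a time of about $R^2$, a box of size $R$ holds at most $O(R^{2-4/z})$ excess free energy, however its distant surroundings behave. Signals thus need a time of about $R^{4/z}$ to cross the box.

Local entropy balances go back to Holley and Stroock [7], and the diffusive character of entropy flow to Fritz [8]. Our main addition is to average the entropy over a randomly eroded domain. This makes their approach work with a critical reference measure.

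Section 2 gives the definitions and the equilibrium estimates. Section 3 states and proves the dynamic results. Section 4 discusses what remains open.

## 2 Definitions

### 2.1 The model and its dynamics

The sites are those of $\mathbb Z^2$. We treat both the square lattice and the triangular lattice, obtained by adding the edges $\pm(1,1)$. Distances are in the sup norm, $B_r(y)=\{x:|x-y|\le r\}$ and $B_r=B_r(0)$. The set of neighbours of $x$ is $\mathcal N_x$. For a finite set $\Lambda$, put
$$\Lambda^\circ=\{x\in\Lambda:\mathcal N_x\subset\Lambda\},\qquad \partial\Lambda=\Lambda\setminus\Lambda^\circ .$$

Let $\mu$ be the critical Gibbs measure. The kernel $\gamma_\Lambda(\sigma,\cdot)$ resamples the spins of $\Lambda$ from their Gibbs law given the other spins of $\sigma$.

The spin at $x$ flips at the Metropolis or heat-bath rate $c_x(\sigma)\in[c_0,1]$, with $c_0>0$. We realize the dynamics $X_t$ by giving each site independent Poisson marks of rate 2. A mark carries a fair sign $s$ and a uniform variable $U\in[0,1]$. It flips the spin if $\sigma_x=-s$ and $U<c_x(\sigma)$.

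This rule preserves the order of configurations. Hence any evolution that follows the marks inside a box lies between two extremal ones. These start from the same spins in the box and have the exterior frozen to $-$ and to $+$.

### 2.2 The dynamic exponent

Let $\tau(L)$ be the least constant such that
$$\operatorname{Var}_\pi f\le\tau(L)\sum_{x\in\Lambda}\pi(\operatorname{Var}_xf)$$
for all $f$, all rectangles $\Lambda$ with sides at most $L$, and all $\pi=\gamma_\Lambda(\sigma,\cdot)$. Here $\operatorname{Var}_x$ is the variance given all spins except $\sigma_x$. Up to constant factors, $\tau(L)$ is the largest relaxation time of such a rectangle.

We call $z\ge2$ *admissible* if $\tau(L)=O(L^z)$. Admissible exponents exist, by [3] on the square lattice and by Proposition 3 below on both lattices. We fix one. The positive constants $c,C$ may depend on this choice and may change from line to line.

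The numerical estimate is $z=2.1667(5)$ [9]. It was obtained with periodic boundaries, and the exponent is expected not to depend on the boundary condition. This estimate is not used in any proof.

### 2.3 Local entropies

Write $S(\cdot|\cdot)$ for relative entropy. For a law $\nu$ with marginals $\nu_\Lambda$, put
$$H(\Lambda)=S(\nu_\Lambda|\mu_\Lambda),\qquad \Delta_x(\Lambda)=H(\Lambda)-H(\Lambda\setminus\{x\}),\qquad D(\Lambda)=\sum_{x\in\Lambda^\circ}\Delta_x(\Lambda).$$

By the chain rule, $\Delta_x(\Lambda)$ is the mean relative entropy of the two conditional laws of $\sigma_x$ given $\sigma_{\Lambda\setminus\{x\}}$. Under $\mu$, these conditional probabilities lie in $[q_0,1-q_0]$ for some $q_0>0$. Thus $0\le\Delta_x\le C$, the function $H$ is increasing, and $H(\Lambda)\le C|\Lambda|$.

The Markov property of $\mu$ and convexity give
$$\Delta_x(\Lambda)\le\Delta_x(\Lambda')\qquad\text{if }x\in\Lambda^\circ,\ \Lambda\subset\Lambda'.\tag{1}$$
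In particular $D$ is increasing too.

### 2.4 Statistical properties in equilibrium

We use two published results.

- In a ferromagnetic Ising model on a finite graph with arbitrary external fields, the covariance of two spins is at most their zero-field correlation [10, Corollary 1.3].
- For critical Fortuin–Kasteleyn (FK) percolation on either lattice, rectangle crossing probabilities stay away from 0 and 1, uniformly in the scale and in boundary conditions at a comparable distance [11, Theorem 1.1]. By the FKG inequality, an annulus of ratio 2 is then crossed with probability at most $1-c$, for any boundary condition.

**Lemma 1.** *There is $a>0$ such that the following holds for integers $r\ge1$ and $R\ge2r$, with $\kappa=1+C(r/R)^a$. If $\sigma=\sigma'$ outside $B_r(y)$ and $\Lambda$ is finite, the marginals of $\gamma_\Lambda(\sigma,\cdot)$ and $\gamma_\Lambda(\sigma',\cdot)$ outside $B_R(y)$ agree within a factor $\kappa$. Moreover, conditioning $\mu$ on the spins outside $B_R(y)$ changes its marginal on $B_r(y)$ by at most a factor $\kappa$.*

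*Proof.* Take $y=0$ and $A=B_R\setminus B_r$. Let $\eta$ be a configuration on $B_r$ and $\zeta$ one outside $B_R$. Let $Z(\eta,\zeta)$ be the Boltzmann weight of the edges meeting $A$, summed over the spins of $A\cap\Lambda$, with the other spins of $A$ taken from $\sigma$. Under $\gamma_\Lambda(\sigma,\cdot)$, the pair $(\eta,\zeta)$ has weight $u_\sigma(\eta)Z(\eta,\zeta)v(\zeta)$. Only $u_\sigma$ changes when $\sigma$ is replaced by $\sigma'$.

Marginals of log-supermodular weights are log-supermodular [12]. Therefore
$$G(\eta,\zeta)=\frac{Z(\eta,\zeta)\,Z(-,-)}{Z(\eta,-)\,Z(-,\zeta)}$$
increases in both arguments, and $1\le G\le G(+,+)=:e^{4J}$. The law of $\zeta$ is thus within a factor $e^{4J}$ of the law proportional to $Z(-,\zeta)v(\zeta)$. Likewise, for $\Lambda=B_R$, the law of $\eta$ is within a factor $e^{4J}$ of a law independent of $\zeta$. Both claims follow with the factor $e^{8J}$.

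To bound $J$, contract $B_r$ to one spin $s$ and the exterior of $B_R$ to one spin $s'$. The frozen spins of $A$ act as external fields. The pair $(s,s')$ has weight proportional to $e^{Jss'+gs+g's'}$ for some $g,g'$. After adding the fields $-g,-g'$, its covariance is $\tanh J$.

By [10] and Griffiths' inequality, $\tanh J$ is at most the zero-field correlation of $s$ and $s'$ across the whole annulus. This is an FK crossing probability, so
$$\tanh J\le(1-c)^{\lfloor\log_2(R/r)\rfloor}.\qquad\blacksquare$$

Fix $r\ge1$. For $i=0,1,2$, let $G_i$ be the set of sites with neither coordinate congruent to $9ri$ modulo $27r$. It is a union of non-adjacent squares of side less than $27r$. The *blocks* of a rectangle $\Lambda$ are its intersections with these squares, for the three values of $i$. Each site lies in at most three blocks. Put
$$K=\gamma_{\Lambda\cap G_0}\,\gamma_{\Lambda\cap G_1}\,\gamma_{\Lambda\cap G_2}.$$

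**Lemma 2.** *If $\Lambda$ is covered by $k$ translates of $B_r$, then $e^{-Ck}\gamma_\Lambda\le K\le e^{Ck}\gamma_\Lambda$.*

*Proof.* Suppose that $\sigma$ and $\sigma'$ differ only in $\Lambda\cap B_r(y)$, and apply the three kernels in turn to both. After $i$ steps, the two marginals outside $\Lambda\cap B_{2^ir}(y)$ agree within a factor $C^i$. This follows by induction: condition on the spins outside that set, and apply Lemma 1 to the next kernel.

An interval of $8r+1$ integers contains at most one multiple of $9r$. Each coordinate therefore excludes at most one index, and $B_{4r}(y)\subset G_i$ for some $i$. The corresponding kernel overwrites all of $\Lambda\cap B_{4r}(y)$. Hence $K(\sigma,\cdot)\le C\,K(\sigma',\cdot)$.

Changing one box at a time gives a factor $e^{Ck}$ for any $\sigma,\sigma'$ that agree outside $\Lambda$. Now average over $\sigma'$, using $\gamma_\Lambda K=\gamma_\Lambda$. ∎

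**Proposition 3.** *Admissible exponents exist. For admissible $z$ and integers $n\ge0$, $L\ge3$, every law $\nu$ satisfies*
$$H(B_n)\le CL^z\,D(B_{n+L+1})+C(1+n/L)^2.\tag{2}$$

*Proof.* Let $\Lambda$ have sides at most $L$, where $L\ge54$, and take $r=\lfloor L/54\rfloor$. Then $k$ is bounded and the blocks have sides at most $L/2$. Lemma 2 gives $\|Kf\|\le(1-c)\|f\|$ for centred $f\in L^2(\pi)$. The three factors of $K$ are orthogonal projections, so
$$c\|f\|\le\|f-Kf\|\le\sum_i\|f-\gamma_{\Lambda\cap G_i}f\|.$$
Tensorizing the variance over blocks yields $\tau(L)\le C\tau(L/2)$. As in [3], this recursion proves the first claim.

Next let $\nu,\omega$ be laws on a finite set $W$ with $\Lambda\subset W^\circ$. For $A\subset\Lambda$, put $S_A=S(\nu|\nu\gamma_A)$. The chain rule gives
$$S(\nu|\omega\gamma_A)=S_A+S(\nu_{W\setminus A}|\omega_{W\setminus A})\le S_A+S(\nu|\omega).$$
Following [13], we iterate this inequality. Since $K$ is a product of block kernels, we get $S(\nu|\nu K)\le\sum_BS_B$. By Lemma 2, for any $r$,
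$$S_\Lambda\le\sum_{\text{blocks }B}S_B+Ck.\tag{3}$$

Define $\alpha(L)$ like $\tau(L)$, with $\operatorname{Ent}_\pi(f^2)$ in place of $\operatorname{Var}_\pi f$. Taking $\nu\propto f^2\pi$ and $r=\lfloor L/54\rfloor$ in (3) gives
$$\operatorname{Ent}_\pi(f^2)\le3\alpha(L/2)\sum_x\pi(\operatorname{Var}_xf)+C\pi(f^2).$$
Rothaus' inequality [14] states that $\operatorname{Ent}(f^2)\le\operatorname{Ent}((f-\pi f)^2)+2\operatorname{Var}f$. Hence $\alpha(L)\le3\alpha(L/2)+C\tau(L)$. Since $2^z>3$, we obtain $\alpha(L)\le CL^z$.

Now use (3) with $\Lambda=B_{n+L}$, $W=B_{n+L+1}$ and $r=L$. Since $\operatorname{Var}f\le\operatorname{Ent}(f^2)$ for $f\ge0$, each block satisfies $S_B\le\alpha(27L)\sum_{x\in B}\Delta_x(W)$. Thus $S_\Lambda$ is bounded by the right side of (2).

Finally, cover $W\setminus\Lambda$ by $C(1+n/L)$ boxes of radius $\lfloor L/3\rfloor$ centred on it. Their doubles avoid $B_n$. Changing the boundary condition box by box, Lemma 1 gives $(\nu\gamma_\Lambda)_{B_n}\le e^{C(1+n/L)}\mu_{B_n}$. Hence $H(B_n)\le S_\Lambda+C(1+n/L)$. ∎

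## 3 Critical dynamics

### 3.1 Protocol and results

Let $\nu_t$ be the law of $X_t$ on the infinite lattice, and $H_t$ its local entropy. The excess free energy per site, in units of the temperature, is
$$h(t)=\limsup_{n\to\infty}H_t(B_n)/|B_n|.$$
We write $\|\cdot\|_\Lambda$ for the total variation distance between marginals on $\Lambda$.

**Theorem 1 (small scales).** *There is $b>0$ such that, for every translation invariant initial law and all $t,r\ge1$,*
$$h(t)\le Ct^{-2/z},\qquad\|\nu_t-\mu\|_{B_r}\le C\left(\frac r{t^{1/z}}\right)^b.$$

For the large scales, set
$$\ell(t)=\begin{cases}t^{3/2-2/z}\log^{10}t&\text{if }z<4,\\ 100\,t&\text{if }z\ge4.\end{cases}$$
Let $Y^\pm$ be the evolutions in $B_r$ that start from $X_0$, follow the same marks as $X$, and have the exterior frozen to $\pm$.

**Theorem 2 (large scales).** *For $t$ larger than a constant, every initial configuration and every integer $r\ge\ell(t)$,*
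$$\mathbb P\big(Y^+_s(0)\ne Y^-_s(0)\text{ for some }s\le t\big)\le\exp\left(-\frac r{\sqrt t\,\log^3t}\right).$$

Outside this event, $X_t(0)$ is determined by the initial spins and the marks in $B_r$. The case $z\ge4$ is the classical linear bound.

For the quench of [1], the initial spins are independent and fair. Define the crossover length $\xi(t)$ as the largest integer $r$ with $\|\nu_t-\mu\|_{B_r}\le\delta$.

**Theorem 3 (crossover).** *For this quench and each sufficiently small fixed $\delta>0$, all large $t$ satisfy*
$$c\,t^{1/z}\le\xi(t)\le C\ell(t),\qquad c\,\ell(t)^{-2}\le h(t)\le Ct^{-2/z},$$
*with constants depending on $\delta$. Whatever the value of $z$, there are arbitrarily large $t$ with $h(t)>1/(t\log^5t)$.*

### 3.2 Small scales

A continuous family of laws $\nu_t$ on $B_{N+1}$ is called *free in $B_N$* if
$$\frac d{dt}\nu_t(F)=\sum_{x\in B_N}\nu_t\big(c_x(\sigma)[F(\sigma^x)-F(\sigma)]\big)$$
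for every function $F$ of the spins in $B_N$. Here $\sigma^x$ is $\sigma$ flipped at $x$. The outer spins may be driven arbitrarily. Since the rates are positive, the marginal on $B_N$ is positive for $t>0$.

**Lemma 4.** *For such a family, $\Lambda\subset B_N$ and $t>0$,*
$$\frac d{dt}H(\Lambda)\le-cD(\Lambda)+C\sum_{x\in\partial\Lambda}\sqrt{\Delta_x(\Lambda)\,\Delta_x(\Lambda\cup\mathcal N_x)}.\tag{4}$$

*Proof.* Let $p$ and $q$ be the probabilities that $\sigma_x=+$ given $\sigma_{\Lambda\setminus\{x\}}$, under $\nu_t$ and $\mu$ respectively. The site $x$ contributes $\nu_t(j\lambda)$ to the derivative, where
$$j=\nu_t(\sigma_xc_x\mid\sigma_{\Lambda\setminus\{x\}}),\qquad\lambda=\log\frac{q(1-p)}{p(1-q)}.$$

If $x\in\Lambda^\circ$, detailed balance gives $j=(c_++c_-)(p-q)$, where $c_\pm$ are the two flip rates. The quantity $-(p-q)\lambda$ is the symmetrized relative entropy of $p$ and $q$. The contribution is therefore at most $-2c_0\Delta_x(\Lambda)$.

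If $x\in\partial\Lambda$, put $p_0=\min(q_0,c_0/2)$. For $p\ge1-p_0$ we have $j\ge c_0p-(1-p)\ge0$ and $\lambda\le0$. Symmetrically, $j\lambda\le0$ for $p\le p_0$. For all other $p$ we have $|\lambda|\le C|p-q|$. Thus $j\lambda\le C|j||p-q|$ in every case.

Pinsker's inequality gives $\nu_t((p-q)^2)\le\Delta_x(\Lambda)$. Also, $j$ is a conditional expectation of the analogous quantity for the set $\Lambda\cup\mathcal N_x$, in which $x$ is interior. Hence $\nu_t(j^2)\le C\Delta_x(\Lambda\cup\mathcal N_x)$. The Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Theorem 1.* By (4), $\frac d{dt}H(B_n)\le-cD(B_n)+Cn$. Apply (2) to $B_{n-L-1}$, whose entropy differs from that of $B_n$ by at most $CnL$. For $n$ large in terms of $L$, this gives
$$\frac d{dt}H(B_n)\le-cL^{-z}\big(H(B_n)-C_1n^2/L^2\big).$$
So $H(B_n)$ falls from $8C_1n^2/L^2$ to $2C_1n^2/L^2$ within a time $CL^z$, and then stays below that level. We may take $C_1$ so large that the first bound always holds for $L=4$. Using $L=4,8,16,\dots$ in succession gives $h(t)\le Ct^{-2/z}$.

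Now pack $k$ disjoint translates of $B_R$ into $B_n$, where $R\ge2r$. Consider the union of the concentric translates of $B_r$. By Lemma 1, the marginal of $\mu$ on this union is at most $\kappa^k$ times the product of its $k$ marginals. Relative entropy with respect to a product is superadditive, so
$$H_t(B_n)\ge k\,\big(H_t(B_r)-\log\kappa\big).$$
Letting $n\to\infty$,
$$H_t(B_r)\le CR^2h(t)+C(r/R)^a.\tag{5}$$
For $r\le t^{1/z}/4$, take $R=\lceil(rt^{1/z})^{1/2}\rceil$ and apply Pinsker's inequality. For larger $r$ the claim is trivial. ∎

### 3.3 The flow of entropy

#### 3.3.1 Random erosion

For a fixed box, $\sum_{x\in\partial\Lambda}\Delta_x(\Lambda)$ can greatly exceed the entropy lost by removing $\partial\Lambda$. It is, however, proportional to the rate of entropy loss when boundary sites are removed one at a time at random. This suggests the following construction.

Start from $\Lambda_0=B_N$ and let an auxiliary time $s$ run. Give each site an independent Poisson clock of rate $\varepsilon=1/50$. A site of $\partial\Lambda_s$ is deleted when its clock rings. In addition, at each integer time $s$, all sites outside $B_{N-s}$ are deleted. Then $\Lambda_s\subset B_{N-\lfloor s\rfloor}$, and for $m\ge1$,
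$$\mathbb P\big(\Lambda_s\supset B_{N-s-m}\text{ for all }s\big)\ge1-CN^3e^{-m}.\tag{6}$$

To prove (6), suppose that a site of $B_{N-s-m}$ is deleted at time $s$. Trace back through previously absent neighbours. Stop on reaching a site outside $B_N$, with $s_0=0$, or a site deleted by the second rule at an integer time $s_0$. This produces a self-avoiding path of $k\ge s-s_0+m$ sites whose clocks ring in order during $(s_0,s_0+k]$. For a given endpoint and given $s_0,k$, the probability is at most $6^k(\varepsilon k)^k/k!\le e^{-k}$. Summing gives (6).

For $0<\theta\le\varepsilon/2$, define
$$\Phi=\mathbb E\Big[H(\Lambda_0)+\int_0^\infty\theta e^{\theta s}H(\Lambda_s)\,ds\Big],$$
where the expectation is over the erosion. Define $\Psi$ in the same way with $D$ in place of $H$. If $n+m\le N$ and $CN^3e^{-m}\le1/2$, then (6) gives
$$\Phi\ge\tfrac12e^{\theta(N-n-m)}H(B_n).\tag{7}$$

**Proposition 5.** *Every family that is free in $B_N$ satisfies*
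$$\frac{d\Phi}{dt}\le-c\Psi+C\theta^2\Phi+CN.\tag{8}$$

*Proof.* The quantity $\Phi$ is a finite positive combination of the $H(\Lambda)$. By (4) and the Cauchy–Schwarz inequality,
$$\frac{d\Phi}{dt}\le-c\Psi+CN+C\theta\sqrt{I_1I_2},$$
where
$$I_1=\mathbb E\int_0^\infty e^{\theta s}\sum_{x\in\partial\Lambda_s}\Delta_x(\Lambda_s)\,ds,\qquad I_2=\mathbb E\int_0^\infty e^{\theta s}\sum_{x\in\partial\Lambda_s}\Delta_x(\Lambda_s\cup\mathcal N_x)\,ds.$$

Integration by parts gives $\Phi=\mathbb E\sum_se^{\theta s}[H(\Lambda_{s-})-H(\Lambda_s)]$, the sum running over deletion times. All terms are nonnegative, and the deletions caused by clocks contribute $\varepsilon I_1$. Hence $I_1\le\Phi/\varepsilon$.

For $x\in\Lambda_0^\circ$, let $s_x$ be the time at which $x$ ceases to be interior, and put $\delta_x=\Delta_x(\Lambda_{s_x-})$. By (1), $\Delta_x(\Lambda_s)\ge\delta_x$ for $s<s_x$. Therefore
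$$\Psi\ge\sum_{x\in\Lambda_0^\circ}\mathbb E\big[e^{\theta s_x}\delta_x\big].$$

While $x\in\partial\Lambda_s$, we have $\Lambda_s\cup\mathcal N_x\subset\Lambda_{s_x-}$, so (1) gives $\Delta_x(\Lambda_s\cup\mathcal N_x)\le\delta_x$. Given the erosion up to time $s_x$, the site remains for at most an exponential time of rate $\varepsilon$. Its contribution to $I_2$ is thus at most $\mathbb E[e^{\theta s_x}\delta_x]/(\varepsilon-\theta)$. The sites of $\partial\Lambda_0$ contribute at most $CN$.

Hence $I_2\le C(\Psi+N)$, and Young's inequality gives (8). ∎

#### 3.3.2 Signals in equilibrium

Fix a radius $R$ and a duration $T$. Start two evolutions in $B_R(y)$ from the configuration at time $u$, with the exterior frozen to $+$ and to $-$. We say that $y$ *leaks at time $u$* if they differ at $y$ at some time in $[u,u+T]$.

**Lemma 6.** *There is a constant $C_2$ such that the following holds for large $R$, $T\ge C_2R$ and $n\ge1$. If the configuration at time $u$ has local entropy $H$ and is independent of later marks, then*
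$$\mathbb P(\text{some }y\in B_n\text{ leaks at time }u)\le\frac{H(B_{n+R})+1}{cR^2/T-C\log(nT)}\tag{9}$$
*whenever the denominator is positive.*

*Proof.* Take $u=0$, and suppose first that the configuration has law $\mu$. Each of the two evolutions in $B_R$ is free in $B_N$, with $N=R-1$, and starts with $\Phi=0$. By (8), $\Phi\le CNt\,e^{C\theta^2t}$ at time $t$.

Use (7) with $n=0$ and $m=N/2$, and choose $\theta$ to be a small multiple of $R/T$. For both evolutions and $t\le T+1$, this gives
$$H_t(\{0\})\le CRT\,e^{-cR^2/T}.$$

The two evolutions are ordered. The probability that they differ at the origin at time $t$ is therefore the difference of their probabilities of $+$. By Pinsker's inequality, it is at most $CTe^{-cR^2/T}$. The first disagreement lasts a unit time with probability at least $e^{-2}$. Integrating over $[0,T+1]$ and summing over $y$, the event in (9) has probability at most $q=Cn^2T^2e^{-cR^2/T}$.

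For a general law, use the entropy inequality
$$P(E)\le\frac{S(P|Q)+\log2}{\log(1/Q(E))}.$$
Here $P$ and $Q$ are the joint laws of the spins in $B_{n+R}$ and the later marks, in the general case and in equilibrium. Then $S(P|Q)=H(B_{n+R})$ and $Q(E)\le q$. ∎

#### 3.3.3 The entropy of a driven box

**Proposition 7.** *Let $R$ be large and $N=R\lceil\log^2R\rceil$. For every family that is free in $B_N$, and all $t\ge R^2\log^2R$,*
$$H_t(B_{2R})\le CR^{2-4/z}.$$

*Proof.* Take $\theta=1/R$ and $L=\lfloor\rho R^{2/z}\rfloor$, with a small constant $\rho$ chosen below. Put $s_1=2L+2$ and $E_0=e^{\theta N}(R/L)^2$.

Consider the event in (6) with $m=L$. For $s_1\le s<N+1$ and $n=N-\lfloor s\rfloor$, it implies $\Lambda_s\subset B_n$ and $B_{n+L+1}\subset\Lambda_{s-s_1}$. By (2) and monotonicity,
$$H(\Lambda_s)\le CL^zD(\Lambda_{s-s_1})+C(1+n/L)^2.$$

Integrate this against $\theta e^{\theta s}ds$. Since $\theta s_1\le4$, the first term contributes at most $CL^z\Psi$ to $\Phi$. The second contributes at most $CE_0$. The term $H(\Lambda_0)$ and the times $s<s_1$ contribute at most $CN^2$, and the exceptional event at most $CN^5e^{\theta N-L}$. For large $R$, these last two quantities are below $E_0$. Thus
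$$\Phi\le CL^z\Psi+CE_0,$$
with $C$ independent of $\rho$.

Insert this in (8). We have $\theta^2\le\rho^zL^{-z}$, so the term $C\theta^2\Phi$ is absorbed when $\rho$ is small. Also $N\le L^{-z}E_0$ for large $R$. Hence
$$\frac{d\Phi}{dt}\le-cL^{-z}(\Phi-CE_0).$$

Initially $\Phi\le CN^2E_0$, and $L^z\le R^2$. It follows that $\Phi\le CE_0$ for $t\ge R^2\log^2R$. Now (7), with $n=2R$ and $m=R$, gives $H_t(B_{2R})\le C(R/L)^2$. ∎

### 3.4 Large scales

Assume $z<4$. For large $R$, take
$$N=R\lceil\log^2R\rceil,\qquad T=R^{4/z}/\log^5R.$$
The assumption on $z$ ensures that $T\ge C_2R$.

Tile the lattice by square cells of side $N$. For a cell $Q$, let $Q^*$ be the union of the $5\times5$ cells centred on it. A pair $(Q,u)$ is *bad* if some site of $Q$ leaks at time $u$, the configuration being $X_u$.

Distant bad events need not be independent. The uniformity of Proposition 7 in the boundary driving provides a substitute.

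**Lemma 8.** *Suppose that $Q_1^*,\dots,Q_k^*$ are disjoint and that $u_1,\dots,u_k\ge R^2\log^2R$. For any initial configuration, all the pairs $(Q_i,u_i)$ are bad with probability at most $p_R^k$, where $p_R=C/\log R$.*

*Proof.* Consider one pair $(Q,u)$. Let $g(\sigma)$ be its probability of being bad given the configuration $\sigma$ at time $u$. This depends only on the spins in $Q^*$.

Cover $Q$ by $C\log^4R$ boxes $B_R(y)$ with $y\in Q$. Each box $B_{N+1}(y)$ lies in $Q^*$. By (9) and Proposition 7, any family that is free in all the $B_N(y)$ satisfies
$$\nu_u(g)\le C\log^4R\;\frac{R^{2-4/z}}{R^{2-4/z}\log^5R}\le p_R.\tag{10}$$

Let $\mathcal L^\eta$ be the generator in $Q^*$ with boundary condition $\eta$. On $[0,u]$, solve the finite system of Lipschitz differential equations
$$-\partial_tv(t,\sigma)=\max_\eta\,\mathcal L^\eta v(t,\cdot)(\sigma),\qquad v(u,\cdot)=g.$$
Consider the chain in $Q^*$ that always uses the first maximizing $\eta$, in some fixed order. Along this chain $v$ is a martingale, so $0\le v\le1$. The chain is free in each $B_N(y)$, so (10) gives $v(0,\cdot)\le p_R$.

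Along the true dynamics, $M_t=v(t,X_t)$ is a supermartingale. Continue it after time $u$ as the conditional probability that $(Q,u)$ is bad. This bounded nonnegative supermartingale jumps only at marks in $Q^*$, and is absolutely continuous between them.

The $k$ processes so obtained have no simultaneous jumps. By the product rule, their product is a supermartingale. It starts at a value at most $p_R^k$ and ends at the indicator that all the pairs are bad. ∎

*Proof of Theorem 2.* Let $Y$ be $Y^+$ or $Y^-$. For $y\in B_r$, let $d(y)$ be the first time at which $X$ and $Y$ differ at $y$. Put $d=0$ outside $B_r$. For $y\in B_r$ we have two facts.

1. If $d(y)<\infty$, some neighbour $y'$ has $d(y')<d(y)$.
2. If $u<d(y)\le u+T$ and $y$ does not leak at time $u$, some $y'\in B_R(y)$ has $d(y')\le u$.

The first holds because the rates are local. If the second failed, $X_u$ and $Y_u$ would agree on $B_R(y)\subset B_r$. Both would then stay between the two extremal evolutions in that box, which agree at $y$ until time $u+T$.

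Fact 1 and path counting give the linear bound
$$\mathbb P\big(d(y)\le s,\ d>0\text{ on }B_k(y)\big)\le\frac{(12s)^k}{k!}\le e^{-k}\qquad(k\ge100s).\tag{11}$$
This settles the case $z\ge4$. Assume from now on that $z<4$.

*One doubling of time.* For large $s$, take $R=\lfloor\sqrt s/\log s\rfloor$, so that $R^2\log^2R\le s$. Cover $(s,2s]$ by $M=\lceil s/T\rceil$ windows $(u_j,u_j+T]$, where $u_j=s+jT$. We claim that
$$\mathbb P\big(d(y)\le2s,\ d>s\text{ on }B_{kN}(y)\big)\le e^{-k}\qquad(k\ge2M).\tag{12}$$

On this event, we construct cells $Q_0\ni y,Q_1,\dots,Q_{k-1}$, each among the eight cells adjacent to the previous one. They all lie in $B_{kN}(y)$. Write $d(Q)=\min_Qd$, and let $j_i$ index the window containing $d(Q_i)$.

- If $(Q_i,u_{j_i})$ is bad, fact 1 supplies an adjacent cell with smaller $d$.
- Otherwise, fact 2 supplies an adjacent cell with $d\le u_{j_i}$, so that $j_{i+1}<j_i$.

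The cells are distinct, because $d(Q_i)$ decreases strictly. At most $M\le k/2$ of the pairs fail to be bad. Sorting the cells by their positions modulo 5, we find at least $k/50$ bad pairs with disjoint $Q_i^*$.

There are at most $8^k$ paths of cells, $4^k$ nonincreasing sequences $(j_i)$, and $2^k$ subsets of indices. By Lemma 8, the probability in (12) is at most $64^kp_R^{k/50}$. This is at most $e^{-k}$ for large $s$, which proves the claim. Our choices also give
$$N\le C\sqrt s\,\log s,\qquad2MN\le Cs^{3/2-2/z}\log^8s.\tag{13}$$

*Summation.* Halve $t$ repeatedly until it lies between a large constant and twice that constant. This divides $[0,t]$ into at most $2\log t$ intervals. The first has bounded length, and the others have the form $(s,2s]$. Put $w=r/(2\log t)$.

If $d(0)\le t$, the distance from the origin to $\{d\le s\}$ falls from $r+1$ to $0$ as $s$ runs over $[0,t]$. During some interval it falls by more than $w$. A site $y\in B_r$ is then reached during that interval, although no site of $B_w(y)$ had been reached at its start.

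For the first interval, use (11). For the others, use (12) with $k=\lfloor w/N\rfloor$. By (13) and $r\ge\ell(t)$, we have $k\ge2M$ and $k\ge cr/(\sqrt t\log^2t)$. Summing over sites, intervals and the two choices of $Y$ gives
$$4(2r+1)^2\log t\;\exp\left(-\frac{cr}{\sqrt t\,\log^2t}\right).$$
Since $r\ge\sqrt t\log^{10}t$, this is below the stated bound for large $t$. ∎

### 3.5 The crossover length

*Proof of Theorem 3.* Theorem 1 gives the lower bound on $\xi$ and the upper bound on $h$.

Call an integer $n=n(t)\ge1$ a *locality scale* if, with probability tending to one as $t\to\infty$, the restriction of $X_t$ to $B_n$ equals a function of the initial spins and marks in $B_{2n}$. We first show that, for large $t$, any locality scale satisfies
$$\|\nu_t-\mu\|_{B_{6n}}\ge c,\qquad h(t)\ge c/n^2.\tag{14}$$

Let $m$ and $m'$ be the magnetizations of $B_n$ and $B_n((5n,0))$, normalized to have variance one under $\mu$. On both lattices $\mu(\sigma_0\sigma_x)\asymp|x|^{-1/4}$ [15], so $\mu(mm')\ge c$. The Lebowitz inequality [16] gives $\mu(m^4)\le3$.

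Let $\varphi$ be truncation to $[-A,A]$. Then $\|m-\varphi(m)\|_{L^2(\mu)}\le\sqrt3/A$. For a large constant $A$, it follows that $\mu(\varphi(m)\varphi(m'))\ge c/2$.

Under $\nu_t$, these two bounded variables are centred by symmetry. With probability tending to one, they coincide with independent variables. Hence $\nu_t(\varphi(m)\varphi(m'))\to0$, which proves the first part of (14). The second follows from Pinsker's inequality and (5), with $r=6n$ and $R$ a large multiple of $n$.

By Theorem 2 and a union bound, $\lceil\ell(t)\rceil$ is a locality scale. This gives $\xi(t)\le C\ell(t)$ and $h(t)\ge c\,\ell(t)^{-2}$.

For the last assertion, suppose that $h(s)\le1/(s\log^5s)$ for all large $s$. Put $n=\lceil\sqrt t\log^2t\rceil$ and $R=\lfloor n/(2\log t)\rfloor$. Compare $X$ with the evolution frozen to $+$ outside $B_{2n}$, and define $d$ as above.

Halve $t$ repeatedly until it lies in $(R/200,R/100]$. By (11), with probability tending to one, the set of reached sites advances by at most $R$ during the first interval.

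On a later interval $(s,2s]$, take $T=\max(s,C_2R)\le Cs$. Then $R^2/T\ge c\log^2t$. By (5) and (9), the probability that some site of $B_{2n}$ leaks at time $s$ is at most
$$\frac{C\,(n^2h(s)+1)\,s}{R^2}\le\frac C{\log^3t}+\frac{Cs}{t\log^2t}.$$
The sum of these bounds over the intervals tends to zero.

In the absence of leaks, fact 2 limits the advance to $R$ per interval, so $B_n$ is not reached. Thus $n$ is a locality scale. By (14), $h(t)\ge c/(t\log^4t)$, which is a contradiction. ∎

### 3.6 Spin and Fortuin–Kasteleyn clusters

The dynamic FK configuration of [1] keeps each bond between equal spins independently with probability $1-e^{-2\beta_c}$. Applied to $\mu$, this procedure gives the critical FK model. It cannot increase total variation, so Theorem 1 holds jointly for the spins and bonds in $B_r$.

Consequently, for $r=o(t^{1/z})$, the areas, hull lengths, external perimeters and winding angles seen in $B_r$ have asymptotically their joint equilibrium law, for both kinds of cluster. One dynamic exponent controls the equilibration of all these observables, as found numerically in [1].

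For the large scales, take the triangular lattice and $r=\lceil\ell(t)\rceil$. For each $x$, run the dynamics in the graph-distance ball of radius $2r$ around $x$, with the exterior frozen at its initial values. Let $Z_x$ be the resulting spin at $x$ at time $t$. Both $Z_x$ and $X_t(x)$ lie between the extremal evolutions in $B_r(x)$. For large $t$ and any finite $\Lambda$, Theorem 2 therefore gives
$$\mathbb P(X_t\ne Z\text{ somewhere in }\Lambda)\le|\Lambda|\,e^{-\log^7t}.$$

The field $Z$ has range of dependence at most $4r+2$. Its law is invariant under the lattice symmetries and under spin reversal. It is positively associated by Harris' inequality, since it increases with the initial spins and the $+$ marks and decreases with the $-$ marks. By symmetry and planar duality, each rhombus $B_n$ has a $+$ crossing between two given opposite sides with probability exactly $1/2$.

Thus, in every region of size polynomial in $t$, the spin clusters coincide with high probability with those of a self-dual percolation model of range $O(\ell(t))$.

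## 4 Conclusion

For admissible $z<4$, the crossover length of the quench satisfies
$$c\,t^{1/z}\le\xi(t)\le C\,t^{3/2-2/z}\log^{10}t.$$
The lower bound holds for every admissible $z$. If the measured value $2.1667$ is also the exponent for arbitrary boundary conditions, the growth exponent of $\xi$ lies between $0.461$ and $0.577$.

Three points remain open.

- We have not proved that some admissible $z$ is below 4. Without this equilibrium input, Theorem 2 reduces to the linear bound, while Theorem 1 and the last assertion of Theorem 3 are unaffected.
- For $z>2$, a gap remains between the two lengths. Our estimates on the flow of entropy are diffusive, whereas dynamic scaling predicts slower transport.
- We have not identified the large-scale limit with $\mathrm{SLE}_6$. This is a universality problem for dependent percolation. See [17] for a recent strategy for the high temperature equilibrium model.

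## References

1. T. Blanchard, L. F. Cugliandolo, M. Picco, *A morphological study of cluster dynamics between critical points*, arXiv:1203.6100.
2. T. Blanchard, L. F. Cugliandolo, M. Picco, A. Tartaglia, arXiv:1705.06508; H. Ricateau, L. F. Cugliandolo, M. Picco, arXiv:1709.05268.
3. E. Lubetzky, A. Sly, *Critical Ising on the square lattice mixes in polynomial time*, Commun. Math. Phys. 313 (2012).
4. C. Alves, G. Amir, R. Baldasso, A. Teixeira, *Percolation phase transition on planar spin systems*, arXiv:2105.13314.
5. R. Masaoka, T. Soejima, H. Watanabe, *Rigorous lower bound on dynamical exponents in gapless frustration-free systems*, arXiv:2406.06415.
6. D. Gosset, Y. Huang, *Correlation length versus gap in frustration-free systems*, Phys. Rev. Lett. 116 (2016).
7. R. Holley, D. Stroock, *In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state*, Commun. Math. Phys. 55 (1977).
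8. J. Fritz, *On the diffusive nature of entropy flow in infinite systems*, Commun. Math. Phys. 133 (1990).
9. M. P. Nightingale, H. W. J. Blöte, Phys. Rev. B 62, 1089 (2000).
10. J. Ding, J. Song, R. Sun, *A new correlation inequality for Ising models with external fields*, Probab. Theory Relat. Fields 186 (2023).
11. H. Duminil-Copin, J.-H. Li, I. Manolescu, *Universality for the random-cluster model on isoradial graphs*, arXiv:1711.02338.
12. S. Karlin, Y. Rinott, *Classes of orderings of measures and related correlation inequalities I*, J. Multivariate Anal. 10 (1980).
13. N. LaRacuente, arXiv:1912.00983; L. Gao, M. Junge, N. LaRacuente, H. Li, arXiv:2209.11684.
14. O. S. Rothaus, *Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities*, J. Funct. Anal. 64 (1985).
15. D. Chelkak, K. Izyurov, R. Mahfouf, *Universality of spin correlations in the Ising model on isoradial graphs*, Ann. Probab. 51 (2023).
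16. J. L. Lebowitz, *GHS and other inequalities*, Commun. Math. Phys. 35 (1974).
17. Y. Feng, *A heuristic derivation of Cardy's formula for the high-temperature Ising model*, arXiv:2611.35535.
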